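\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\begin{document}
\title{{\bf The convergence of the Toda hierarchy\\ to the KdV hierarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract }
We determine all combinations of the equations in the Toda hierarchy whose solutions tend to those of the $k$th KdV equation in the continuous limit. The convergence holds in $H^{-1}({\bf R})$ on every bounded time interval. Under the simplest relation between the field variables, $k$ Toda flows are necessary and sufficient, and the relation needs no higher order correction. If the data may also carry a counter-propagating wave, the exact number is $\lceil 3k/2\rceil-1$. The obstruction is a train of solitons of bounded energy which displaces the KdV wave by a distance that does not tend to zero.

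\bigskip

The passage from the Toda lattice to the KdV equation goes back to Toda and Wadati \cite{TW}. To reach the higher KdV equations one has to combine several lattice flows. This recombination method was developed for the Kac--van Moerbeke hierarchy in \cite{ZR,MP}. Gieseker \cite{G} conjectured that it works for the Toda hierarchy when the lattice fields are expanded to high enough order in the step $h$, and later studied the resulting deformation of the KdV hierarchy. Zeng, Lin and Cao \cite{ZLC} obtained the $k$th KdV vector field from $2k-1$ Toda flows with the lowest order expansion, and from $2k-2$ flows with one or two corrections. Lin, Ma and Zeng \cite{LMZ} came down to $k$ flows by using $2k-2$ corrections. These results are Taylor expansions of vector fields at smooth functions, and do not show that solutions converge.

Convergence of solutions is known for the KdV equation itself, as a limit of the Toda or Fermi--Pasta--Ulam lattice in a moving frame \cite{SW,HKY,KL}. The strongest results we know are those of Koch and Liu \cite{KL}, for $L^2$ data on arbitrary time intervals and for $H^s$ data, $s>-3/4$, on short ones. Periodic spectral data are compared in \cite{BKP}, and a long wave limit from the NLS hierarchy to the KdV hierarchy is treated in \cite{W}. The KdV equation is well posed in $H^{-1}$ \cite{KV}, and so is its hierarchy \cite{KKL}.

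In this letter we prove the convergence of solutions for every $k$ and all data in $H^{-1}$, and we give necessary and sufficient conditions on the combination. For the uncorrected data of \cite{ZLC} there is one condition, at the edge of the spectrum where the KdV wave lives. For general data there is a second condition, at the opposite edge. It raises the number of flows required as soon as $k\ge3$.

We use several known ideas. Our conserved quantity is a renormalized perturbation determinant, as in \cite{KS,KV,HGKV}, and it is made coercive by the Miura map, as in \cite{KKL}. The positivity argument in Lemma 1 is adapted from \cite{DS}. The flows are viewed through their action on Weyl functions, as in \cite{R,Ko}, and the Liouville argument in Lemma 6 is in the spirit of \cite{B}. The main new step is Lemma 7, where the maximum principle at the two edges bounds the fluxes of $w$ and $\log v$.

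We begin with the two hierarchies, normalized as in \cite{ZLC}. The Toda flows associated with $E+w+vE^{-1}$, where $E$ is the shift, are
$$
\binom wv_{t_m}=JK_{m+1},\qquad
J=\begin{pmatrix}0&(1-E)v\\ v(E^{-1}-1)&0\end{pmatrix},\qquad m=1,2,\dots,
$$
with $K_i$ the variational derivative of $i^{-1}{\rm tr}(E+w+vE^{-1})^i$. Let $Q$ be a real polynomial of degree less than $N$. Let $F(\lambda)=\sum_{i=1}^{N+1}\beta_i\lambda^{i-1}$ be the polynomial part at infinity of $Q\Delta$, where $\Delta=\sqrt{\lambda(\lambda+4)}\sim\lambda$. We associate with $Q$ the equation
\begin{equation}\label{toda}
\binom wv_t+J\sum_{i=2}^{N+1}\beta_iK_i=0 .
\end{equation}
Every real combination of the first $N$ flows arises from exactly one $Q$.

We always take $v>0$ and $w+2,\ v-1\in\ell^2({\bf Z})$. Put $a_n=\sqrt{v_{n+1}}$ and
$$(L\psi)_n=a_n\psi_{n+1}+w_n\psi_n+a_{n-1}\psi_{n-1}.$$
The essential spectrum of $L$ is $[-4,0]$. Let $I$ be the convex hull of its spectrum. Equation (\ref{toda}) is $L_t=[B,L]$, where $2B$ is the strictly upper minus the strictly lower triangular part of $F(L)$. In components,
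\begin{equation}\label{cons}
\partial_tw_n=X_n-X_{n-1},\qquad \partial_t\log a_n=Y_{n+1}-Y_n,
\end{equation}
with $X_n=a_nF(L)_{n,n+1}$ and $Y_n=\frac12F(L)_{nn}$. We use the following facts from \cite[Ch.~12]{T}. The solution is global, and $L(t)$ is unitarily equivalent to $L(0)$. Each solution of $L(0)\psi=\lambda\psi$ extends to a solution of $L\psi=\lambda\psi$, $\psi_t=B\psi$. This evolution preserves square summability at either end, and it acts on $(\psi_n,a_n\psi_{n+1})$ by a matrix which is entire in $\lambda$ and has determinant one. By Gronwall's inequality, $w+2$ and $v-1$ are continuous in $t$ with values in $\ell^2$.

The KdV flows are $q_{t_k}=\partial P_k$, where $\partial=\partial_x$,
$$P_1=q,\qquad \partial P_{k+1}=(\tfrac14\partial^3+q\partial+\tfrac12q_x)P_k,$$
and $P_k=0$ at $q=0$. For a real polynomial $\overline Q(\zeta)=\sum\bar\beta_k\zeta^{k-1}$, let $S_t$ be the flow of $q_t=\sum\bar\beta_k\partial P_k$. It is classical on the Schwartz class, and it has a unique extension to real $q\in H^{-1}({\bf R})$ which is continuous in $(t,q)$ \cite{KKL}. The equation is the compatibility condition of
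\begin{equation}\label{lax}
\psi_{xx}+q\psi=\zeta\psi,\qquad \psi_t=f\psi_x-\tfrac12f_x\psi ,
\end{equation}
where $f$ is a polynomial in $\zeta,q,q_x,\dots$ which equals $\overline Q(\zeta)$ at $q=0$ \cite{N}. We write $\kappa=\sqrt\zeta$ with $\re\kappa>0$.

Now identify a sequence with the step function taking its $n$th value on $[nh,(n+1)h)$, and write $\|\cdot\|$ for the norm of $L^2({\bf R})$. Define $q_h$ and $p_h$ by
\begin{equation}\label{fields}
w=-2+\tfrac12h^2(q_h-p_h),\qquad v=1+\tfrac12h^2(q_h+p_h).
\end{equation}
Here $p_h$ is the counter-propagating wave. Throughout, $h\to0$ along an arbitrary sequence. We consider two classes of initial data with $q_h(0)\to q^0$ in $H^{-1}$:
\begin{itemize}
\item[(A)] $p_h(0)=0$;
\item[(B)] $p_h(0)$ is bounded in $H^{-1}$ and $h\|p_h(0)\|\to0$.
\end{itemize}
Class (A) is the uncorrected relation of \cite{ZLC}, and every $q^0\in H^{-1}$ is the limit of such data. Class (B) contains it, as well as all data with $p_h(0)$ bounded in $L^2$. Step functions satisfy
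$$h\|f\|\le C\|f\|_{H^{-1}},\qquad \sup|f|\le h^{-1/2}\|f\|.$$
Subtracting from $q_h(0)$ the cell averages of a smooth function close to $q^0$, we see that $h\|q_h(0)\|\to0$. Hence in both classes $\omega=(v-1)/h$ tends to zero in $L^2$ at $t=0$, and $L$ is bounded uniformly in $h$.

Let $Q_h$ be real polynomials of degree less than a fixed $N$, depending on $h$ in any way, and let $q_h(t)$ be obtained from (\ref{toda}) with $Q=Q_h$. We say that $Q_h$ {\it converges to $S_t$} on a class if
\begin{equation}\label{conv}
\sup_{|t|\le t_0}\|q_h(t)-S_tq^0\|_{H^{-1}}\to0
\end{equation}
for all $t_0$ and all data in the class. We will show that convergence on (A) is equivalent to the first of the conditions
\begin{align}
hQ_h(h^2\zeta)&\to\overline Q(\zeta),\label{C1}\\
h^5Q_h(-4+h^4\zeta)&\to0,\label{C2}
\end{align}
and convergence on (B) to the two together. Limits of polynomials are taken coefficientwise. The proof needs seven lemmas.

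For $\lambda\notin I$ write $\lambda+2=z+z^{-1}$ with $|z|<1$, so that $\Delta=z^{-1}-z$. Let $\psi^\pm$ be the solutions of $L\psi=\lambda\psi$ which are square summable at $\pm\infty$. Put $\sigma_n^\pm=a_n\psi^\pm_{n+1}/\psi^\pm_n$ and $\sigma_n=\sigma_n^+$. If $L_{>n}$ is the restriction of $L$ to the sites $m>n$, then
\begin{equation}\label{res}
\sigma_n=a_n^2\,(\lambda-L_{>n})^{-1}_{n+1,n+1},\qquad
\sigma_n^--\sigma_n^+=1/(\lambda-L)^{-1}_{nn},
\end{equation}
\begin{equation}\label{ric}
\sigma_{n+1}+w_{n+1}+a_n^2/\sigma_n=\lambda .
\end{equation}
The ratio $\sigma_n/z$ avoids $(-\infty,0]$, so $\ell_n=\log(\sigma_n/(a_nz))$ is analytic off $I$. With $\Phi(s)=e^s-1-s$, define
\begin{align}
d_n&=-z\,\Phi(\log a_n+\ell_n)-z^{-1}\Phi(\log a_n-\ell_n)\label{d1}\\
&=w_{n+1}+2+(\lambda+2)\log a_n-\Delta\ell_n+\sigma_{n+1}-\sigma_n .\label{d2}
\end{align}
The two expressions agree by (\ref{ric}). Set $D_n=\sum_{m\ge n}d_m$ and $D=\sum_{m\in{\bf Z}}d_m$.

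\medskip
{\bf Lemma 1. } Each of $D_n$ and $D$ has the form $\int_I(s-\lambda)^{-1}d\mu(s)$ with a finite positive measure $\mu$. The measure of $D$ has total mass
\begin{equation}\label{mass}
\sum_n\big[\Phi(\log v_n)+\tfrac12(w_n+2)^2\big].
\end{equation}
For real $\lambda_*\notin I$, nonreal $\lambda$ and $\Gamma=1+|\lambda-\lambda_*|/|\im\lambda|$, we have
\begin{gather}
|D_n(\lambda)|\le\Gamma|D(\lambda_*)|,\qquad |\sigma_n(\lambda)|\le\Gamma|\sigma_n(\lambda_*)|,\label{b1}\\
|\sigma_n(\lambda)-\sigma_n(\lambda_*)|\le\Gamma|\lambda-\lambda_*|\sum_{m>n}\frac{\psi_m^+(\lambda_*)^2}{\psi_n^+(\lambda_*)^2}.\label{b2}
\end{gather}

{\bf Proof: } Comparing (\ref{res}) with the free operator ($a=1$, $w=-2$) by the resolvent identity, we get
$$|\sigma_n/a_n^2-z|^2\le C\sum_{m>n}|z|^{2(m-n)}\big(|w_m+2|^2+|a_m-1|^2\big),$$
with $C$ locally bounded off $I$. Thus $(\ell_n)$ is square summable, and the series converge locally uniformly. As $z\to0$ we have $\ell_n=\log a_n+(w_{n+1}+2)z+O(z^2)$, so
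$$d_n=-z\big[\Phi(\log v_{n+1})+\tfrac12(w_{n+1}+2)^2\big]+O(z^2).$$
By the maximum principle the series also converge uniformly near $z=0$. Therefore $D_n$ and $D$ vanish at infinity, and $-\lambda D$ tends to (\ref{mass}). They are real on ${\bf R}\setminus I$. The integral representations will follow once their imaginary parts are shown to be nonnegative for $\varepsilon=\im\lambda>0$.

Write $z=e^{-\gamma-i\theta}$ and $\sigma_n=a_ne^{-\gamma_n-i\theta_n}$ with $\theta,\theta_n\in(0,\pi)$. Put $y=-\im z$ and $y_n=-\im\sigma_n$. Then $\varepsilon=2\sinh\gamma\sin\theta$, and (\ref{ric}) gives $a_ne^{\gamma_n}\sin\theta_n=y_{n+1}+\varepsilon$. With $g_n=\frac12\log(1+\varepsilon/y_{n+1})$ and $\xi_n=\frac12\log(y_{n+1}/y_n)$, it follows that
$$\gamma_n=g_n+\xi_n,\qquad a_ne^{\xi_n}\sin\theta_n\sinh g_n=\sin\theta\sinh\gamma .$$
Since $\log\sin$ and $\log\sinh$ are concave,
$$\log a_n+\xi_n+(\theta_n-\theta)\cot\theta+(g_n-\gamma)\coth\gamma\ge0 .$$
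Using (\ref{d2}) and $\varepsilon(\coth\gamma-1)=2y$, we find
\begin{align*}
\im d_n&=\varepsilon\big[\log a_n+(\theta_n-\theta)\cot\theta+(\gamma_n-\gamma)\coth\gamma\big]+y_n-y_{n+1}\\
&\ge2y\xi_n+y_n-y_{n+1}=y\,\Phi\Big(\log\frac{y_n}y\Big)-y\,\Phi\Big(\log\frac{y_{n+1}}y\Big).
\end{align*}
As $y_n\to y$ at both ends, summation gives $\im D_n\ge0$ and $\im D\ge0$.

At $\lambda_*$ all the terms in (\ref{d1}) have one sign, so $|D_n(\lambda_*)|\le|D(\lambda_*)|$. Now (\ref{b1}) and (\ref{b2}) follow from the integral representations of $D_n$ and $\sigma_n$, the inequality $|s-\lambda_*|\le\Gamma|s-\lambda|$, and the identity $\partial_\lambda\sigma_n=-\sum_{m>n}(\psi_m^+/\psi_n^+)^2$. $\Box$

\medskip
For the free operator, $Bz^n=\Omega z^n$ with $\Omega=-\frac12\Delta Q$. It suffices to check this for $F=z^m+z^{-m}$, when $Q=(z^{-m}-z^m)/\Delta$. Let $\psi^\pm$ evolve by $\psi_t=B\psi$. Put $\alpha^\pm=\psi_n^\pm(t)/\psi_n^\pm(0)$, and write $\delta f=f(t)-f(0)$.

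\medskip
{\bf Lemma 2. } The function $D$ is conserved. For each $n$ and $t$ there are real numbers $c_0,c_1$, independent of $\lambda$, such that
\begin{equation}\label{flux}
\log\alpha^+=t\Omega+\Delta^{-1}\big(\delta D_n+\delta\sigma_n+c_0+c_1\lambda\big).
\end{equation}

{\bf Proof: } Let $b_n=(B\psi^+)_n/\psi_n^+=\partial_t\log\psi^+_n$, so that $\partial_t\ell_n=b_{n+1}-b_n$. Let $X_\infty,Y_\infty$ be the values of $X_n,Y_n$ for the free operator. By (\ref{cons}) and (\ref{d2}), $\delta d_n=G_{n+1}-G_n$, where
$$G_n=\delta\sigma_n+\int_0^t\big[X_n-X_\infty+(\lambda+2)(Y_n-Y_\infty)-\Delta(b_n-\Omega)\big]dt'.$$
As $n\to\pm\infty$ we have $\ell_n\to0$, and hence $b_n\to\Omega$, uniformly for bounded times. So $G_n\to0$ at both ends. Summation gives $\delta D=0$ and $\delta D_n=-G_n$, which is (\ref{flux}). $\Box$

\medskip
Fix $\kappa_0\ge1$, and put $z_0=e^{-h\kappa_0}$, $\lambda_0=4\sinh^2(h\kappa_0/2)$ and
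$$Mu=2\kappa_0u-u_x-u^2,\qquad \|f\|_*=\|(\kappa_0^2-\partial^2)^{-1/2}f\| .$$
Then $\|f\|_*\le\|f\|_{H^{-1}}$ and $\|f\|_*\le\kappa_0^{-1/2}\|f\|_{L^1}$, so that $\|Mu\|_*\le3\|u\|+\|u\|^2$. The Miura map $M$ is injective on $L^2$. Indeed, if $Mu=M\tilde u$, then $f=u-\tilde u$ solves $f_x=(2\kappa_0-u-\tilde u)f$, and it grows exponentially unless it vanishes. When $\lambda_0>\max I$, we set
$$U_n=h^{-1}\ell_n(\lambda_0),\qquad V_n=h^{-1}\log a_n .$$

{\bf Lemma 3. } There is an absolute constant $\varepsilon_0>0$ for which the following hold.

(a) If $\omega\to0$ in $L^2$ and $\limsup\|q_h\|_*<\varepsilon_0\kappa_0^{1/2}$, then $\lambda_0>\max I$ for small $h$, and $D(\lambda_0)=O(h)$. If also $q_h\to q$ in $H^{-1}$, then $(U,V)\to(u,0)$ in $L^2$, where $Mu=q$ and $\|u\|\le2\|q\|_*$.

(b) If $\lambda_0>\max I$ and $D(\lambda_0)=O(h)$, then
\begin{equation}\label{norm}
h^{-1}|D(\lambda_0)|=\|U\|^2+\|V\|^2+o(1).
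\end{equation}
If also $(U,V)\to(u,0)$ in $L^2$, then $q_h\to Mu$ in $H^{-1}$.

(c) If $p_h=0$, then $\min I=-4$, and $0\le D(\lambda)\le\sum_n\Phi(\log v_n)$ for all $\lambda<-4$.

{\bf Proof: } The substitution $\sigma_n=z_0(1+hu_{h,n})$ turns (\ref{ric}) at $\lambda_0$ into
\begin{equation}\label{miura}
\frac{u_h^--z_0^2u_h}h=z_0q_h+\frac{1-z_0}h\,\omega+\frac{(u_h^--\omega)u_h^-}{1+hu_h^-},\qquad u_h^-=E^{-1}u_h .
\end{equation}
We have $1+hu_h=e^{h(U+V)}$ and $1+hE\omega=e^{2hV}$. Hence $(u_h,\omega)$ is bounded in $L^2$, or tends to $(u,0)$, exactly when $(U,V)$ does. In the latter case the left side of (\ref{miura}) tends to $2\kappa_0u-u_x$ in $H^{-1}$, and the last term tends to $u^2$ in $L^1$. Thus $q_h\to Mu$. If $D(\lambda_0)=O(h)$, all arguments of $\Phi$ in (\ref{d1}) are $O(h^{1/2})$, and Taylor's formula gives (\ref{norm}). This proves (b).

The operator on the left of (\ref{miura}) has symbol $(e^{-ih\xi}-z_0^2)/h$. For $|\xi|\le\pi/h$ and $h\kappa_0\le1$, its modulus is comparable to $(\xi^2+\kappa_0^2)^{1/2}$. So on step functions its inverse is bounded from $\|\cdot\|_*$ to $L^2$ by an absolute constant $C_1\ge1$. Consider the ball $\|u_h\|\le2C_1\varepsilon_0\kappa_0^{1/2}$. There $hu_h\to0$ uniformly, and the last term of (\ref{miura}) has Lipschitz constant at most $C\varepsilon_0+o(1)$ from $L^2$ to $\|\cdot\|_*$. For small $\varepsilon_0$ the contraction principle gives a solution in this ball.

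The corresponding solution of $L\psi=\lambda_0\psi$ is positive, so $L\le\lambda_0$. It decays exponentially at $+\infty$ and grows exponentially at $-\infty$, so $\lambda_0$ is not an eigenvalue. Hence $\lambda_0>\max I$, this solution is $\psi^+$, and $D(\lambda_0)=O(h)$. In the same way $(2\kappa_0-\partial)u=q+u^2$ has a solution in the ball, with $\|u\|\le2\|q\|_*$. Its cell averages satisfy (\ref{miura}) up to an error which tends to zero in $H^{-1}$. The contraction property gives $u_h\to u$, proving (a).

If $p_h=0$, then $\sigma_n=-1$ solves (\ref{ric}) at $\lambda=-4$. This gives a solution of alternating sign, so $L\ge-4$. Suppose first that $q_h$ has finite support. By (\ref{d2}),
$$D=\sum(v_n-1)+(\lambda+2)\sum\log a_n-\Delta\sum\ell_n .$$
Here $\exp\sum\ell_n$ is the transmission coefficient, a nonzero rational function of $z$. Hence the last term tends to zero as $\lambda\uparrow-4$, and $D\to\sum\Phi(\log v_n)$. By Lemma 1, $D$ is nondecreasing on $(-\infty,-4)$, which gives the bound. The general case follows by truncation and Fatou's lemma, because $d_n\ge0$ for $\lambda<-4$. $\Box$

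\medskip
Part (a) of the next lemma is a simple case of a classical majorant theorem \cite{Do}. We write $|T|$ for the norm of a matrix and ${\cal O}$ for the annulus $\frac12<|\zeta|<2$.

\medskip
{\bf Lemma 4. } Let $T$ be an entire matrix function and $A>0$.

(a) If $\log|T|\le A|\im\zeta|^{-2}$ on ${\cal O}\setminus{\bf R}$, then $\log|T|\le CA$ for $|\zeta|\le1$.

(b) Let $b$ be real. Suppose that for nonreal $|\zeta|<2$
$$\big|\log|T(\zeta)|-|b\re\rho(\zeta)|\big|\le A|\im\zeta|^{-2},$$
where $|\rho(\zeta)|\le|\zeta|^{-1/2}$, and $|\re\rho(iy)|\ge\frac14y^{-1/2}$ for $0<y<1$. Then $|b|\le CA$.

The constants $C$ are absolute.

{\bf Proof: } Take the rhombus with diagonal $[\frac34,\frac54]$ and angle $\pi/4$ at both ends of this diagonal. The harmonic function $\re[(\zeta-\frac34)^{-2}+(\zeta-\frac54)^{-2}]$ is at least $c|\im\zeta|^{-2}$ on its sides, and tends to $+\infty$ at these ends. Since $\log|T|$ is subharmonic, it is at most $CA$ in a fixed neighbourhood of $1$, and likewise of $-1$. The hypothesis covers the rest of the unit circle, and the maximum principle gives (a).

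Under the hypothesis of (b), part (a) yields
$$\tfrac14|b|y^{-1/2}-Ay^{-2}\le\log|T(iy)|\le C(A+|b|).$$
It remains to fix $y$ so small that $\frac14y^{-1/2}\ge2C$. $\Box$

\medskip
We apply this lemma to matrices satisfying
\begin{equation}\label{T}
T\binom1{m_0^\pm}=\alpha^\pm\binom1{m_1^\pm},\qquad\det T=1 .
\end{equation}
Let $\Theta\ge2$ bound the numbers $|m_i^\pm|$ and $|m_i^--m_i^+|^{-1}$. Taking determinants and then solving for $T$, we get
\begin{equation}\label{Tb}
\alpha^+\alpha^-=\frac{m_0^--m_0^+}{m_1^--m_1^+},\qquad
\Big|\log|T|-\big|\log|\alpha^+|\big|\Big|\le C\log\Theta .
\end{equation}
In each application $-m_i^+$ and $m_i^-$ are Herglotz functions, that is, analytic self-maps of the upper half plane, extended by conjugation. On a bounded set every such function satisfies
\begin{equation}\label{herg}
C^{-1}|\im\zeta|\le|f(\zeta)/f(i)|\le C|\im\zeta|^{-1},
\end{equation}
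with $C$ depending only on the set. This controls $\Theta$.

For $q=Mu$ put $\chi(x)=\exp\int_0^x(u-\kappa_0)$. With $\psi=\chi\varphi$, the equation $\psi_{xx}+q\psi=\zeta\psi$ becomes
\begin{equation}\label{SL}
(\chi^2\varphi_x)_x=(\zeta-\kappa_0^2)\chi^2\varphi .
\end{equation}
It is in the limit point case at both ends, as the solutions $1$ and $\int\chi^{-2}$ at $\zeta=\kappa_0^2$ show. For nonreal $\zeta$ let $\psi^\pm=\chi\varphi^\pm$ be square integrable at $\pm\infty$. We define the Weyl functions and their lattice analogues by
$$m^\pm(x,\zeta)=\frac{\varphi^\pm_x}{\varphi^\pm},\qquad
m_h^\pm(x,\zeta)=\frac{\sigma_n^\pm(h^2\zeta)-\sigma_n(\lambda_0)}h,\quad n=\lfloor x/h\rfloor .$$
A different choice of $\kappa_0$ for the same $q$ adds to both $m^\pm(x,\cdot)$ the same real constant.

\medskip
{\bf Lemma 5. } Suppose that $\lambda_0>\max I$, $D(\lambda_0)=O(h)$ and $U\to u$ weakly in $L^2$. Then $m_h^\pm\to m^\pm$ for each $x$ and nonreal $\zeta$. Moreover, for every $u\in L^2$ we have $R^{-1}m^\pm(x,R^2\zeta)\to\mp\kappa$ as $R\to\infty$.

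{\bf Proof: } Let $\chi_n=\psi_n^+(\lambda_0)/\psi_0^+(\lambda_0)$. Since $\log(\chi_{n+1}/\chi_n)=h(U_n-\kappa_0)$, these step functions tend to $\chi$ locally uniformly. Also $a_n\to1$ uniformly. For a solution of $L\psi=h^2\zeta\psi$ put $\varphi_n=\psi_n/\chi_n$ and $\psi_n^{[1]}=h^{-1}(a_n\psi_{n+1}-\sigma_n(\lambda_0)\psi_n)$. With $W_n=\chi_n\psi_n^{[1]}$ we have
$$\varphi_{n+1}-\varphi_n=\frac{hW_n}{a_n\chi_n\chi_{n+1}},\qquad
W_n-W_{n-1}=h(\zeta-h^{-2}\lambda_0)\chi_n^2\varphi_n .$$
This is an Euler scheme for (\ref{SL}). Its solutions converge locally uniformly whenever their initial values converge.

Normalize $\psi^\pm$ so that $(\psi_n,\psi_n^{[1]})$ is a unit vector at $n=\lfloor x/h\rfloor$. Green's identity bounds $h\sum|\psi_m^\pm|^2$ over the corresponding half line by $|\im\zeta|^{-1}$. By Fatou's lemma every subsequential limit is a nonzero solution which is square integrable at $\pm\infty$. This proves the first assertion. The second is the usual asymptotics of Weyl functions. It follows from the same argument after rescaling (\ref{SL}), because $\chi(x+\cdot/R)/\chi(x)\to1$ locally uniformly. $\Box$

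\medskip
We next describe the KdV flow without differentiating $q$. Write $q^0\Rightarrow_tq^1$ if for every $x$ there is an entire $T(\zeta)$ satisfying (\ref{T}), where $m_i^\pm$ are the Weyl functions of $q^i$ at $x$, and
\begin{equation}\label{rel}
\alpha^+=e^{-t\kappa\overline Q(\zeta)+{\cal E}(\zeta)},\qquad
|{\cal E}(R^2\zeta)|\le C|\im\zeta|^{-2}\ \mbox{ on }{\cal O}\setminus{\bf R},\qquad
{\cal E}(iR^2)\to0
\end{equation}
as $R\to\infty$. This relation does not depend on the choice of $\kappa_0$ for either potential. It implies $q^1\Rightarrow_{-t}q^0$.

\medskip
{\bf Lemma 6. } For given $q^0\in H^{-1}$ and $t$, at most one $q^1\in H^{-1}$ satisfies $q^0\Rightarrow_tq^1$. If $q^0$ is a Schwartz function, then $q^0\Rightarrow_tS_tq^0$.

{\bf Proof: } Let $q^1,q^2$ be two such potentials, with matrices $T_1,T_2$ at $x$. Then $Z=T_1T_2^{-1}$ satisfies (\ref{T}) from $m_2^\pm$ to $m_1^\pm$, with factors $\alpha_1^\pm/\alpha_2^\pm$. Put
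$$Z_R(\zeta)={\rm diag}(1,R^{-1})\,Z(R^2\zeta)\,{\rm diag}(1,R).$$
It satisfies the same relation for the functions $R^{-1}m_i^\pm(R^2\zeta)$. By Lemma 5, (\ref{Tb}), (\ref{herg}) and (\ref{rel}), we have $\log|Z_R|\le C|\im\zeta|^{-2}$ on ${\cal O}\setminus{\bf R}$, uniformly for large $R$. By Lemma 4(a), $Z_R$ is bounded in the unit disc uniformly in $R$. Liouville's theorem shows that $Z_{12}=0$ and that $Z_{11}$ is constant.

Thus both ratios $\alpha_1^\pm/\alpha_2^\pm$ equal $Z_{11}$, which is $1$ by the last condition in (\ref{rel}). By (\ref{Tb}), $m^--m^+$ is the same for $q^1$ and $q^2$, at every $x$. This function equals $\partial\log(\psi^-/\psi^+)$, and it is also a constant multiple of $1/(\psi^+\psi^-)$. So it determines $\psi^+$ up to a factor, and hence the potential.

For a Schwartz solution, let $f_\pm\sim e^{\mp\kappa x}$ be the Jost solutions. Then $f_\pm e^{\mp t\kappa\overline Q}$ solve (\ref{lax}). The time equation acts on $(\psi,\psi_x)$ by a traceless matrix which is polynomial in $\zeta$, so its propagator supplies $T$. Finally $e^{\kappa x}f_+=1+O(|\kappa|^{-1})$ uniformly for $\re\kappa\ge0$, which gives (\ref{rel}). $\Box$

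\medskip
{\bf Lemma 7. } Assume (\ref{C1}). Let the data be of class (A), or let them be of class (B) and assume (\ref{C2}) as well. Suppose that $\|q^0\|_*$ and $\limsup\|p_h(0)\|_*$ are less than $\varepsilon_0\kappa_0^{1/2}$. If $t_h\to t$ and $U(t_h)\to u$ weakly in $L^2$, then $q^0\Rightarrow_tMu$.

{\bf Proof: } Fix $x$, and use (\ref{flux}) with $n=\lfloor x/h\rfloor$ and time $t_h$. We must control $c_0$ and $c_1$.

{\it The edge $\lambda=-4$.} We claim that there are $0<\eta\le h$ and $1\le\Lambda=o(1/h)$ with the following property. At all times, for $\lambda=-4+\eta^2\zeta$ with nonreal $|\zeta|<2$,
\begin{equation}\label{edge}
\eta^2|Q_h(\lambda)|\le\Lambda,\qquad|D_n(\lambda)|+|\sigma_n(\lambda)|\le\Lambda|\im\zeta|^{-1}.
\end{equation}

In case (A) take $\eta=h^N$ and $\lambda_*=-4-\eta^2$. By (\ref{C1}), $Q_h(\lambda)=O(h^{1-2N})$. By Lemmas 3(c) and 2, $D(\lambda_*)=O(h)$ at all times, and then (\ref{d1}) gives $\sigma_n(\lambda_*)=O(1)$. So (\ref{edge}) follows from (\ref{b1}), with $\Lambda=O(1)$.

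In case (B) take $\lambda_*=-4-\lambda_0$. The substitution $w+2\mapsto-(w+2)$, $\psi_n\mapsto(-1)^n\psi_n$, $\lambda\mapsto-4-\lambda$ exchanges $q_h$ and $p_h$, preserves $\ell_n$ and changes the sign of $D$. By Lemmas 3 and 2, at all times $D(\lambda_*)=O(h)$, $\sigma_n(\lambda_*)=O(1)$, and $h^{-1}\ell(\lambda_*)$ is bounded in $L^2$. Consequently
$$|\psi_m^+(\lambda_*)/\psi_n^+(\lambda_*)|\le e^{-\kappa_0s+C\sqrt s},\qquad s=h(m-n)>0,$$
and the sum in (\ref{b2}) is $O(1/h)$. Let $\eta=A_hh^2\le h$. By (\ref{C2}), we can let $A_h\to\infty$ so slowly that $h\eta^2Q_h(\lambda)\to0$ uniformly for $|\zeta|<2$. We have $|\lambda-\lambda_*|\le Ch^2$ and $\Gamma\le Ch^2\eta^{-2}|\im\zeta|^{-1}$. So (\ref{b1}) and (\ref{b2}) give
$$|D_n(\lambda)|+|\sigma_n(\lambda)|\le C(1+h^3\eta^{-2})|\im\zeta|^{-1}.$$
Since $h^3\eta^{-2}=A_h^{-2}h^{-1}=o(1/h)$, the claim is proved.

From (\ref{flux}) and (\ref{edge}) we obtain
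$$\log\alpha^+=\frac{c_0-4c_1}\Delta+O\big((\Lambda/\eta+\eta|c_1|)\,|\im\zeta|^{-2}\big),\qquad
\frac\eta\Delta=-\frac{1+O(\eta^2)}{2\sqrt{-\zeta}} .$$
The propagator of $(\psi_n,a_n\psi_{n+1})$ satisfies (\ref{T}) with the functions $\sigma_n^\pm$ at times $0$ and $t_h$. By (\ref{res}) and (\ref{herg}) we may take $\Theta=C/|\im\lambda|$, so that $\log\Theta\le C\eta^{-1}|\im\zeta|^{-2}$. Now (\ref{Tb}) and Lemma 4(b), with $\rho=\eta/\Delta$, yield
\begin{equation}\label{left}
|c_0-4c_1|\le C(\Lambda+h^2|c_1|).
\end{equation}

{\it The edge $\lambda=0$.} Put $\lambda=h^2\zeta$, and define $b$ by $hb=c_0+\delta\sigma_n(\lambda_0)$. Then (\ref{flux}) reads
\begin{equation}\label{right}
\log\alpha^+=t_h\Omega+\frac h\Delta\big(h^{-1}\delta D_n+\delta m_h^++b+hc_1\zeta\big).
\end{equation}
On bounded sets of $\zeta$ we have $h/\Delta=(1+O(h^2))/(2\kappa)$, and $\Omega\to-\kappa\overline Q(\zeta)$ by (\ref{C1}). Since $D(\lambda_0)=O(h)$, (\ref{b1}) gives
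\begin{equation}\label{Db}
h^{-1}|\delta D_n|\le C(1+|\zeta|)/|\im\zeta|\quad\mbox{for all nonreal }\zeta .
\end{equation}
The propagator $T_h(\zeta)$ of $(\psi_n,\psi_n^{[1]})$ is entire, and it satisfies (\ref{T}) with the functions $m_h^\pm$ at times $0$ and $t_h$. These converge by Lemmas 3(a) and 5. So by (\ref{herg}) we may take $\Theta=C/|\im\zeta|$ on bounded sets. Lemma 4(b), with $\rho=h/\Delta$, gives
$$|b|\le C(1+h|c_1|).$$
As $\sigma_n(\lambda_0)=O(1)$, this implies $|c_0|\le C(1+h^2|c_1|)$. Together with (\ref{left}) it gives $|c_1|\le C\Lambda$ for small $h$. Therefore
$$hc_1\to0,\qquad b=O(1).$$

{\it The limit.} We now have $\log|T_h|\le C|\im\zeta|^{-2}$ on each bounded set. By Lemma 4(a), applied after dilations, the $T_h$ form a normal family. Along a subsequence $T_h\to T$, $b\to b_\infty$ and $h^{-1}\delta D_n\to H$, where $H$ obeys the bound in (\ref{Db}). The entire function $T$ satisfies (\ref{T}) for $q^0$ and $Mu$, and (\ref{right}) gives
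$${\cal E}=(H+m_1^+-m_0^++b_\infty)/(2\kappa).$$
The conditions in (\ref{rel}) follow from (\ref{Db}), (\ref{herg}) and the second part of Lemma 5. $\Box$

\medskip
We can now prove the main results.

\medskip
{\bf Proposition 1. } If (\ref{C1}) holds, then $Q_h$ converges to $S_t$ on class (A). If (\ref{C1}) and (\ref{C2}) hold, then $Q_h$ converges to $S_t$ on class (B).

{\bf Proof: } Let $r=2\|q^0\|_{H^{-1}}$. Choose $\kappa_0$ so large that $\varepsilon_0\kappa_0^{1/2}$ exceeds $3r+r^2$ and $\limsup\|p_h(0)\|_{H^{-1}}$. By Lemma 3(a), $q^0=Mu^0$ with $\|u^0\|\le r$. Let $t_h\to t$. Conservation of $D$ and (\ref{norm}) give
\begin{equation}\label{energy}
\|U(t_h)\|^2+\|V(t_h)\|^2\to\|u^0\|^2 .
\end{equation}
Pass to a subsequence along which $U(t_h)$ has a weak limit $u$, and put $q^1=Mu$. Then $\|u\|\le\|u^0\|$, and $q^0\Rightarrow_tq^1$ by Lemma 7.

Since $\|q^1\|_*\le3r+r^2$, we can repeat this argument with the same $\kappa_0$, for data of class (A) tending to $q^1$ and for time $-t$. We obtain $\tilde u$ with $\|\tilde u\|\le\|u\|$ and $q^1\Rightarrow_{-t}M\tilde u$. But also $q^1\Rightarrow_{-t}q^0$. By Lemma 6, $\tilde u=u^0$, and therefore $\|u\|=\|u^0\|$. Now (\ref{energy}) forces $(U,V)(t_h)\to(u,0)$ strongly. By Lemma 3(b), $q_h(t_h)\to q^1$ in $H^{-1}$.

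By Lemma 6, $q^1$ depends only on $t$ and $q^0$. Call it $\widehat S_tq^0$. Thus $q_h(t_h)\to\widehat S_tq^0$ along the whole sequence.

To see that $\widehat S$ is continuous, let $(t_i,q^{(i)})\to(t,q^0)$. Choose $h_i\downarrow0$ and data with $p_{h_i}(0)=0$ such that $q_{h_i}(0)$ is within $1/i$ of $q^{(i)}$, and $q_{h_i}(t_i)$ is within $1/i$ of $\widehat S_{t_i}q^{(i)}$. These data are of class (A) with limit $q^0$, so $\widehat S_{t_i}q^{(i)}\to\widehat S_tq^0$. By Lemma 6, $\widehat S_t=S_t$ on Schwartz functions, and hence on $H^{-1}$. Finally, convergence along every sequence $t_h\to t$ to a continuous limit implies (\ref{conv}). $\Box$

\medskip
From now on $\overline Q=\zeta^{k-1}$, so that $S_t$ is the $k$th KdV flow.

\medskip
{\bf Proposition 2. } The family $Q_h$ converges to the $k$th KdV flow on class (A) if and only if $hQ_h(h^2\zeta)\to\zeta^{k-1}$.

{\bf Proof: } Only necessity remains. Let $\nu_h$ be the larger of $1$ and the greatest modulus of a coefficient of $hQ_h(h^2\zeta)$. Any sequence has a subsequence along which $1/\nu_h\to\vartheta\in[0,1]$ and $hQ_h(h^2\zeta)/\nu_h\to\widetilde Q(\zeta)$. The solution for $Q_h/\nu_h$ at time $t$ is the solution for $Q_h$ at time $t/\nu_h$. By Proposition 1 and (\ref{conv}), the KdV flow of $\widetilde Q$ at time $t$ equals $S_{\vartheta t}$. That flow has the solutions $2\kappa^2\sech^2(\kappa x+t\kappa\widetilde Q(\kappa^2))$, $\kappa>0$. Hence $\widetilde Q=\vartheta\zeta^{k-1}$. If $\vartheta=0$, then $\widetilde Q$ would vanish and yet have a coefficient of modulus one. So $\vartheta>0$ and $hQ_h(h^2\zeta)\to\zeta^{k-1}$. $\Box$

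\medskip
{\bf Proposition 3. } The family $Q_h$ converges to the $k$th KdV flow on class (B) if and only if
$$hQ_h(h^2\zeta)\to\zeta^{k-1}\qquad\mbox{and}\qquad h^5Q_h(-4+h^4\zeta)\to0 .$$
If the first condition holds and the second fails, then (\ref{conv}) fails for some data with $q^0=2\sech^2x$ and with $q_h(0)$, $p_h(0)$ bounded in $L^2$.

{\bf Proof: } By Propositions 1 and 2, it suffices to prove the last statement. We use the soliton solutions of (\ref{toda}); see \cite{H} and \cite[Chs.~13, 14]{T}. For distinct nonzero $z_0,\dots,z_m\in(-1,1)$ they are
$$v_n=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad
w_n+2=\sum_i(z_i-z_i^{-1})\frac\partial{\partial\theta_i^0}\log\frac{\tau_{n+1}}{\tau_n},$$
\begin{equation}\label{tau}
\tau_n=\sum_{{\cal S}\subset\{0,\dots,m\}}\ \prod_{i\in{\cal S}}e^{\theta_i}\prod_{i<j\in{\cal S}}A_{ij},\qquad
A_{ij}=\Big(\frac{z_i-z_j}{1-z_iz_j}\Big)^2<1,
\end{equation}
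where $\theta_i=\theta_i^0+2n\log|z_i|+2t\Omega(z_i)$. In this proof $z_0$ denotes a soliton parameter. The operator $L$ has the eigenvalues $z_i+z_i^{-1}-2$ and the transmission coefficient
$$\exp\sum_n\ell_n=\prod_i\frac{1-zz_i}{|z_i|(1-z/z_i)} .$$
By (\ref{d2}), $D+\Delta\sum\ell_n$ is a real affine function of $\lambda$. Stieltjes inversion therefore gives
\begin{equation}\label{sol}
D(\lambda)=\sum_i\int_{I_i}\frac{|s(s+4)|^{1/2}}{s-\lambda}\,ds,
\end{equation}
where $I_i$ is the interval between the $i$th eigenvalue and the nearer end of $[-4,0]$.

Pass to a subsequence along which the polynomials $h^5Q_h(-4+h^4\zeta)$ stay away from zero and converge after normalization. Choose $0<\xi'<\xi''$ so that the limit has no zero at $\zeta=-\xi^2$ for $\xi'\le\xi\le\xi''$. Then there are $c>0$ and $t_*=\pm1$ such that, for small $h$,
$$t_*\Omega(-e^{-h^2\xi})\ge ch^{-3},\qquad\xi'\le\xi\le\xi''.$$
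Let $m=\lfloor\varepsilon h^{-3}\rfloor$, with $\varepsilon>0$ to be fixed. Let $\xi_1,\dots,\xi_m$ be equally spaced from $\xi'$ to $\xi''$. Take
$$z_0=e^{-h},\quad\theta_0^0=0,\qquad z_i=-e^{-h^2\xi_i},\quad\theta_i^0=-2m\quad(1\le i\le m).$$
For $i,j\ge1$ we have $A_{ij}\ge(c'|i-j|/m)^2$, while
$$A_{0i}=\frac{\cosh^2\frac12(h-h^2\xi_i)}{\cosh^2\frac12(h+h^2\xi_i)}=\exp\big(-h^3\xi_i(1+o(1))\big).$$
Since $(i-1)!\,(m-i)!\ge(m/2e)^{m-1}$, we get $\prod_{j\ne i}A_{ij}\ge e^{-C_2m}$ for $i\ge1$, with $C_2$ independent of $\varepsilon$. Also $\prod_{i\ge1}A_{0i}\to e^{-2x_*}$, where $x_*=\varepsilon(\xi'+\xi'')/4>0$.

Let $x=nh$ range over a bounded set. At $t=0$ we have $\theta_i\le-m$ for $i\ge1$, and so
$$\tau_n=(1+e^{\theta_0})\big(1+O(me^{-m})\big).$$
Fix $\varepsilon$ so small that $\theta_i\ge(C_2+1)m$ for $i\ge1$ at $t=t_*$. At that time, removing an index $i\ge1$ from ${\cal S}$ multiplies the term in (\ref{tau}) by at most $e^{-m}$. Hence
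$$\tau_n=\Big(\prod_{i\ge1}e^{\theta_i}\prod_{1\le i<j}A_{ij}\Big)\Big(1+e^{\theta_0}\prod_{i\ge1}A_{0i}\Big)\big(1+O(me^{-m})\big).$$
The first factor does not affect $v$ or $w$. The differentiation in the formula for $w$ enlarges the errors by a factor $O(m)$ at most, so they remain $o(h^2)$. Since $\theta_0\to-2(x+t)$, we conclude that, locally uniformly,
\begin{equation}\label{shift}
q_h(0)\to2\sech^2x=q^0,\qquad q_h(t_*)\to2\sech^2(x+t_*+x_*).
\end{equation}
The second limit differs from $S_{t_*}q^0=2\sech^2(x+t_*)$.

It remains to check that these data are of class (B). In (\ref{sol}) the interval $I_0$ carries mass $O(h^3)$, and each of the other $m$ intervals carries mass $O(h^6)$. So (\ref{mass}) is $O(h^3)$, which means that $q_h(0)$ and $p_h(0)$ are bounded in $L^2$. Take $\kappa_0$ large and write $q^0=Mu^0$. By (\ref{sol}), $D(\lambda_0)$ differs by $O(h^3)$ from its value for the single soliton $z_0$, whose field tends to $q^0$ in $L^2$. Lemma 3 then gives
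$$\|U(0)\|^2+\|V(0)\|^2\to\|u^0\|^2 .$$
Let $u$ be a weak limit point of $U(0)$. At $t=0$ both $h^{-2}(w+2)$ and $h^{-2}(v-1)$ tend to $q^0/2$ locally uniformly. Passing to the limit in $L\psi^+=\lambda_0\psi^+$ in the sense of distributions, we find that $\chi=\exp\int_0^x(u-\kappa_0)$ solves $\chi_{xx}+q^0\chi=\kappa_0^2\chi$. Thus $Mu=q^0$ and $u=u^0$. It follows that $(U,V)(0)\to(u^0,0)$ strongly. By Lemma 3(b), $q_h(0)\to q^0$ in $H^{-1}$. $\Box$

\medskip
{\bf Proposition 4. } The least $N$ for which combinations of the first $N$ Toda flows can converge to the $k$th KdV flow is
$$N=k\ \mbox{ on class (A)},\qquad N=\lceil3k/2\rceil-1\ \mbox{ on class (B)}.$$
These numbers are attained by
\begin{equation}\label{Qj}
Q_h(\lambda)=h^{1-2k}\lambda^{k-1}(1+\lambda/4)^j
\end{equation}
with $j=0$ and $j=\lceil k/2\rceil-1$, respectively.

{\bf Proof: } The family (\ref{Qj}) uses $k+j$ flows and satisfies (\ref{C1}). For it, the polynomial in (\ref{C2}) has exact order $h^{4j+6-2k}$. So (\ref{C2}) holds if and only if $k\le2j+2$. This proves the upper bounds.

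Condition (\ref{C1}) requires $\deg Q_h\ge k-1$ for small $h$. This settles class (A), and class (B) for $k\le2$. Let $k\ge3$ and $j=\lceil k/2\rceil-1$. Suppose that (\ref{C1}) and (\ref{C2}) hold with $\deg Q_h\le k+j-2$, and put $R_h=h^{2k-1}Q_h$. By (\ref{C1}), the Taylor coefficients of $R_h$ at $0$ of orders $0,\dots,k-2$ tend to zero, and that of order $k-1$ tends to one. By (\ref{C2}), its coefficient of order $i$ at $-4$ is $o(h^{2k-6-4i})$. This tends to zero for $i\le j-1$, because $2j\le k-1$. By Hermite interpolation, the $k+j-1$ coefficients which tend to zero determine $R_h$. So $R_h\to0$, a contradiction. $\Box$

\medskip
For example, $\Delta=\lambda+2-2\lambda^{-1}+4\lambda^{-2}-10\lambda^{-3}+\cdots$. For $k=3$, $j=0$ the sum in (\ref{toda}) is
$$h^{-5}(-2K_2+2K_3+K_4).$$
It converges to the fifth order KdV flow on (A), but not on (B). For $k=4$, $j=1$ the sum is
$$h^{-7}\big(\tfrac32K_2-K_3+\tfrac32K_4+\tfrac32K_5+\tfrac14K_6\big).$$
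It converges to the seventh order flow on (B) with five Toda flows, where \cite{ZLC} uses six or seven.

\medskip
Remark 1. The combinations in \cite{ZLC} are (\ref{Qj}) with $j=k-1$ and, for $k\ge2$, with $j=k-2$. For Schwartz $q^0$, all three relations used there give data of class (B). So Proposition 1 turns the three formal limits of \cite{ZLC} into limits of solutions. The combinations in \cite{LMZ} are those with $j=0$. Proposition 2 shows that the $2k-2$ corrections used there for the vector fields can be dropped for the solutions.

\medskip
Remark 2. The term $hc_1\zeta$ in (\ref{right}) contributes $hc_1\kappa/2$ to $\log\alpha^+$, to leading order, which is the effect of a translation in $x$. Condition (\ref{C2}) guarantees that the wave at the edge $\lambda=-4$ carries too little flux past a given site to produce such a translation. When it fails, the translation appears as $x_*$ in (\ref{shift}).

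\medskip
Remark 3. The numbers in Proposition 4 refer to a fixed frame, as in \cite{ZLC,LMZ}. Class (B) allows $p_h(0)$ to vary with $h$, and the counterexample uses this freedom. We have not determined the least number of flows when $p_h(0)$ is required to converge strongly. The proof is by compactness and gives no rate in (\ref{conv}).

\end{document}
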